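\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\gr}{\mathbf{Gr}}
\newcommand{\gl}{\mathbf{GL}}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\begin{document}

\title{Configurations of subspaces and a single linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zaitsev's theorem that configurations of $d$-planes in $\C^n$,
for $d$ dividing $2n$, are birationally classified by tuples of square matrices up to
simultaneous conjugation. A generic configuration is brought to normal form in one step,
by solving a system of linear equations whose rank has to be checked at only one point.
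The same system yields generators of the field of rational invariants.
\end{abstract}
\maketitle

\section{Introduction}

The group $\gl_n=\gl_n(\C)$ acts on the Grassmannian $\gr_{n,d}$ of $d$-planes in $\C^n$,
and diagonally on its powers $\gr_{n,d}^s$. The starting point of Zaitsev's paper \cite{Z}
is a question of Dolgachev:

{\em Is $\gr_{n,2}^s/\gl_n$ a rational variety for every $n$ and $s$?}

Quotients are understood birationally, following Rosenlicht \cite{R}: $X/G$ is any variety
whose function field is the field $\C(X)^G$ of rational invariants. The answer is yes.

\begin{Th}[Zaitsev]\label{planes}
The variety $\gr_{n,2}^s/\gl_n$ is rational whenever $n\ge2$ and $s\ge1$.
\end{Th}

As reported in \cite{Z}, the case $n=4$ is also due to Megyesi, and the case of odd $n$ to
Dolgachev. Theorem~\ref{planes} is a consequence of the main theorem of \cite{Z}, which we
reprove here. In it, $\gl_e$ acts on $\gl_e^k$ by simultaneous conjugation.

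\begin{Th}[Zaitsev]\label{main}
Let $e,r,s$ be positive integers. In both of the following cases,
$\gr_{n,d}^s/\gl_n$ is birational to $\gl_e^k/\gl_e$.
\begin{enumerate}
\item $d=e$, $n=rd$ with $r>1$, and
$$k=\begin{cases}(r-1)(s-r-1)&\text{if } s>r+1,\\ 0&\text{otherwise.}\end{cases}$$
\item $d=2e$, $n=(2r+1)e$, and
$$k=\begin{cases}2r-4+(4r-2)(s-r-2)&\text{if } r>1,\ s>r+1,\\
2(s-4)&\text{if } r=1,\ s>4,\\ 0&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{Th}

The arXiv version of \cite{Z} prints $k=1$ in the two ``otherwise'' lines. This is a slip:
in those cases there is a dense orbit, as shown both there and below, so the quotient is a point.

The variety $\gl_e^k/\gl_e$ is rational for $e\le4$. This is elementary if $e=1$ or $k\le1$,
and otherwise is due to Procesi \cite{Pr67} and Formanek \cite{Fo79,Fo80}.
Hence the quotients in Theorem~\ref{main} are rational for $e\le 4$.
This includes Theorem~\ref{planes}, the case $n=2$ being trivial.

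We know of two earlier approaches to Theorem~\ref{main}. Zaitsev normalizes the subspaces
one after another. He describes each new subspace through its intersections and projections
relative to the preceding ones, and follows a decreasing chain of stabilizers.
Schofield \cite{S} proves a much more general result, for every Schur root of a quiver,
which sharpens the stable equivalence of Le Bruyn and Schofield \cite{LS}. His proof is an
induction on the root that uses reflection functors, central simple algebras and a separate
study of Kronecker quivers. For dense orbits in products of Grassmannians, see \cite{CHZ}.

Our proof needs no induction and no description of subspaces in general position.
It rests on the fact that the condition ``$g$ maps each subspace of the configuration
{\em into} a prescribed subspace'' is linear in $g$. The prescribed subspaces come from the
following data, which do not depend on $e$.

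\begin{Def}\label{test}
Let $F$ be a vector space of dimension $b$. A {\em test system} of type $(b,a)$ consists of
subspaces $U_i\subset W_i\subset F$, $i=1,\dots,s$, with $\dim U_i=a$, such that:
\begin{enumerate}
\item[(T1)] $a\sum_i\dim(F/W_i)=b^2-1$;
\item[(T2)] if $f\in\End(F)$ and $f(U_i)\subset W_i$ for all $i$, then $f$ is a scalar.
\end{enumerate}
\end{Def}

In \S\ref{linear} we show that one test system gives the required birational equivalence for
all $e$ at once. In \S\ref{div} and \S\ref{odd} we write down the two test systems needed for
Theorem~\ref{main}. In \S\ref{gen} we read off generators of the invariant fields.

The idea of comparing a generic object with $e$ copies of a fixed one, chosen so that the
space of homomorphisms between the two has dimension $e$, is due to King and Schofield
\cite[\S2]{KS}; see also \cite[\S4]{S}. The device of passing from $e=1$ to all $e$ by a direct
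sum is also used in \cite{KS}. There the comparison map has a kernel, which starts an induction.
The point here is that the fixed object can be chosen so that the comparison map is an
isomorphism of the ambient spaces. All that remains is then a product of Grassmannians.
(A sub-Grassmannian is used as a rational section of a torus quotient in \cite{HTZ}.)
The normal form in \S\ref{div} is the classical one, as in \cite{Z}. The one in
\S\ref{cycle}, which treats the hard case, differs from Zaitsev's.

\section{Notation.}

We write $\gr_d(V)$ for the Grassmannian of $d$-planes in a vector space $V$, and
$\langle\,\cdot\,\rangle$ for the linear span. Open sets are Zariski open.
Throughout, $E:=\C^e$.

\section{A normal form from linear equations.}\label{linear}

Fix a test system $(U_i\subset W_i)_{i=1}^s$ of type $(b,a)$. Put $n=be$ and $d=ae$, identify
$\C^n$ with $F\otimes E$, and set
$$X:=\gr_{n,d}^s,\quad G:=\gl_n,\quad
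S:=\prod_{i=1}^s\gr_d(W_i\otimes E),\quad H:=\id_F\otimes\gl(E).$$
Then $S$ is an irreducible $H$-invariant subvariety of $X$. It contains the point
$\V_0:=(U_1\otimes E,\dots,U_s\otimes E)$.

\begin{Lemma}\label{solve}
There are an open neighbourhood $\Omega\subset X$ of $\V_0$ and a morphism
$\gamma\colon\Omega\to G$ such that
$$\{g\in G: g\V\in S\}=H\gamma(\V)\quad\text{for all }\V\in\Omega.$$
\end{Lemma}

\begin{proof}
For $\V=(V_1,\dots,V_s)\in X$, let $L(\V)$ be the kernel of the linear map
$$\rho_\V\colon\End(\C^n)\to\bigoplus_{i=1}^s\Hom\bigl(V_i,(F/W_i)\otimes E\bigr)$$
given by restriction and projection. The set to be determined is $G\cap L(\V)$.
By (T1), the target of $\rho_\V$ has dimension $n^2-e^2$.

View an endomorphism of $F\otimes E=F^e$ as an $e\times e$ matrix with entries in $\End(F)$.
It lies in $L(\V_0)$ exactly when each entry maps $U_i$ into $W_i$ for all $i$.
By (T2), $L(\V_0)=\id_F\otimes\End(E)$. This space has dimension $e^2$, so $\rho_{\V_0}$ is
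surjective.

The maps $\rho_\V$ form a morphism of vector bundles over $X$. Near $\V_0$ it is therefore
surjective, and its kernel $L$ is a vector bundle of rank $e^2$. Choose a section $\gamma$ of
$L$ with $\gamma(\V_0)=\id$, on a neighbourhood $\Omega$ so small that $\gamma$ is everywhere
invertible. For $\V\in\Omega$ the space $L(\V)$ contains $(\id_F\otimes\End(E))\gamma(\V)$,
and the two are equal because both have dimension $e^2$. The invertible elements of this
space form the coset $H\gamma(\V)$.
\end{proof}

\begin{Cor}\label{crit}
The quotient $\gr_{n,d}^s/\gl_n$ is birational to $\gl_e^k/\gl_e$, where
$$k=a\sum_{i=1}^s\dim(W_i/U_i).$$
If $U_i=W_i$ for $i=1,\dots,m$, then $\gl_n$ has a dense orbit in $\gr_{n,d}^m$.
\end{Cor}

\begin{proof}
Define $\pi\colon\Omega\to S$ by $\pi(\V):=\gamma(\V)\V$. By Lemma~\ref{solve},
\begin{equation}\label{orbit}
G\V\cap S=H\pi(\V)\quad\text{for all }\V\in\Omega.
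\end{equation}
We check that restriction to $S$ and composition with $\pi$ are mutually inverse isomorphisms
between $\C(X)^G$ and $\C(S)^H$. Note that the domain of an invariant rational function is an
invariant open set. The domain of $\varphi\in\C(X)^G$ contains some $\V\in\Omega$, hence also
$\pi(\V)$. So $\varphi|_S\in\C(S)^H$ is defined, and $\varphi|_S\circ\pi=\varphi$.
The domain of $\psi\in\C(S)^H$ meets the nonempty open subset $\Omega\cap S$ of $S$, on which
$\pi(\V)\in H\V$ by \eqref{orbit}. So $\psi\circ\pi$ is defined and restricts to $\psi$.
It is $G$-invariant, again by \eqref{orbit}.

Next choose splittings $W_i=U_i\oplus U_i'$ and bases of the summands. The graphs of linear
maps $U_i\otimes E\to U_i'\otimes E$ form a standard open chart of $\gr_d(W_i\otimes E)$.
Such a map is a block matrix with $a\dim(W_i/U_i)$ blocks in $\End(E)$, and $H$ conjugates
each block. Thus $S$ contains $\End(E)^k$, and hence $\gl_e^k$, as a dense open subset on
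which $H$ acts by simultaneous conjugation. This proves the first assertion.

Finally, suppose that $U_i=W_i$ for $i\le m$. Then $\gamma(\V)V_i=U_i\otimes E$ for all
$\V\in\Omega$ and $i\le m$. So the projection of $\Omega$ to $\gr_{n,d}^m$, which is dense,
lies in one orbit.
\end{proof}

A test system can always be {\em extended} by a pair $U\subset F$, where $U$ is any $a$-plane.
This affects neither (T1) nor (T2), and it increases $k$ by $a(b-a)$.

\section{The case $n=rd$.}\label{div}

Let $r>1$, and let $F$ be the $r$-dimensional space generated by $v_1,\dots,v_{r+1}$ subject to
the single relation $\sum v_i=0$.

\begin{Lemma}
The lines $U_i=W_i=\langle v_i\rangle$, $i=1,\dots,r+1$, form a test system of type $(r,1)$.
\end{Lemma}

\begin{proof}
Condition (T1) reads $(r+1)(r-1)=r^2-1$. If $f(v_i)=\lambda_iv_i$ for all $i$, then
$\sum\lambda_iv_i=0$, so all $\lambda_i$ are equal. This is (T2).
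\end{proof}

For $s\le r+1$, Corollary~\ref{crit} gives a dense orbit. For $s>r+1$ we extend the system
$s-r-1$ times and obtain $k=(r-1)(s-r-1)$. Part (1) of Theorem~\ref{main} is proved.

\section{The case $d=2e$, $n=(2r+1)e$.}\label{odd}

\subsection{The case $r>1$.}\label{cycle}

In the sums below the index $i$ runs over $\Z/(r+1)$. Let $F$ be the $(2r+1)$-dimensional space
generated by vectors $x_i,y_i$, $i\in\Z/(r+1)$, subject to the single relation
\begin{equation}\label{rel}
\sum(x_i+y_i)=0.
\end{equation}
Arrange the generators in a cycle $x_1,y_1,x_2,y_2,\dots$. There are two ways to group them
into pairs of neighbours, and we use both. The first gives the planes $\langle x_i,y_i\rangle$.
The second gives the vectors $w_i:=y_{i-1}+x_i$.

Up to a factor, the only relation among the $w_i$ is $\sum w_i=0$, so their span $W$ has
dimension $r$. Modulo $W$ we have $y_i\equiv-x_{i+1}$, and the $x_i$ form a basis of $F/W$.
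Let $\zeta$ be a primitive $(r+1)$-st root of unity and put
$$u_\pm:=\sum\zeta^{\pm i}w_i\in W.$$
Since $r>1$, the numbers $1,\zeta,\zeta^{-1}$ are distinct. Hence the sequences $(1)$,
$(\zeta^i)$, $(\zeta^{-i})$ are linearly independent, and so are $u_+$ and $u_-$.

\begin{Lemma}\label{cyclic}
The subspaces
$$U_i=W_i=\langle x_i,y_i\rangle\quad(i=1,\dots,r+1),\qquad
U_{r+2}=\langle u_+,u_-\rangle\subset W_{r+2}=W$$
form a test system of type $(2r+1,2)$.
\end{Lemma}

\begin{proof}
Condition (T1) reads $2\bigl((r+1)(2r-1)+(r+1)\bigr)=(2r+1)^2-1$.

Let $f$ be as in (T2). In the equation $\sum f(x_i+y_i)=0$ the $i$-th term is a combination of
$x_i$ and $y_i$. The equation must be a multiple of \eqref{rel}, so
$f(x_i+y_i)=\lambda(x_i+y_i)$ with $\lambda$ independent of $i$. After subtracting
$\lambda\,\id$ from $f$, we can write
$$f(x_i)=-f(y_i)=p_ix_i+q_iy_i,\qquad p_i,q_i\in\C.$$
Then $f(w_i)=f(x_i)-f(x_{i-1})$. For $t=\zeta^{\pm1}$ it follows that
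$$f(u_\pm)=(1-t)\sum t^if(x_i)\equiv(1-t)\sum t^i\,(tp_{i+1}-q_i)\,x_{i+1}\pmod W.$$
Since $f(u_\pm)\in W$, we get $q_i=\zeta p_{i+1}=\zeta^{-1}p_{i+1}$ for all $i$.
As $\zeta\ne\zeta^{-1}$, all $p_i$ and $q_i$ vanish, that is, $f=0$.
\end{proof}

For $s\le r+1$, Corollary~\ref{crit} gives a dense orbit. For $s\ge r+2$ we extend the system
$s-r-2$ times and obtain
$$k=2(r-2)+2(2r-1)(s-r-2).$$
This is part (2) of Theorem~\ref{main} for $r>1$.

\subsection{The case $r=1$.}\label{dual}

Taking annihilators gives an isomorphism $\gr_{3e,2e}^s\cong\gr_{3e,e}^s$ that turns the action
of $g\in\gl_{3e}$ into that of its inverse transpose. The two fields of invariants are therefore
isomorphic. By part (1) with $r=3$, we have $k=2(s-4)$ for $s>4$ and $k=0$ otherwise.
The proof of Theorem~\ref{main} is complete.

\section{Generators of the rational invariants.}\label{gen}

In \cite[\S5]{Z} generators are found by three separate matrix computations. Here one recipe
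covers every case with $k>0$, provided that in \S\ref{dual} we first pass to annihilators.
Given a generic configuration $\V=(V_1,\dots,V_s)$, take any invertible solution $g$ of the
linear system
$$g(V_i)\subset W_i\otimes E,\qquad i=1,\dots,s.$$
Write each $g(V_i)$ as the graph of a block matrix, as in the proof of Corollary~\ref{crit},
and let $A_1,\dots,A_k$ be the list of all the $e\times e$ blocks.

\begin{Th}
The traces $\tr(A_{j_1}\cdots A_{j_l})$ with $l<2^e$ are rational functions of $\V$,
independent of the choice of $g$, and they generate the field $\C(\gr_{n,d}^s)^{\gl_n}$.
\end{Th}

\begin{proof}
The $H$-invariant chart $\End(E)^k\subset S$ contains $\pi(\V_0)=\V_0$, so it contains
$\pi(\V)$ for generic $\V$. By Lemma~\ref{solve}, the tuple $(A_j)$ is conjugate to $\pi(\V)$.
The functions in question are thus the pullbacks under $\pi$ of the traces of words on
$\End(E)^k$. By the proof of Corollary~\ref{crit}, it suffices to show that these traces
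generate $\C(\End(E)^k)^H$.

Write an element of this field as a quotient of coprime polynomials. Numerator and denominator
transform by a character of $\mathbf{PGL}_e$, so both are invariant. By a theorem of Procesi
\cite{Pr76}, the polynomial invariants of tuples of $e\times e$ matrices under simultaneous
conjugation are generated by the traces of words of length less than $2^e$.
\end{proof}

\end{document}
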